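\documentclass[12pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\Alt}{\mathfrak A}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\T}{\mathsf{T}}

\renewcommand\labelenumi{\rm (\roman{enumi})}
\renewcommand\theenumi{\rm (\roman{enumi})}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
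\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[subsection]{Notation}
\newtheorem{remark}[subsection]{Remark}

\begin{document}

\title{Cross-ratios and alternating groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every odd $n\ge 5$, the quotient of the moduli space of $n$ points on the line by the alternating group is rational over any field of characteristic different from $2$. As a consequence, this group has a generic polynomial over $\QQ$ with $n-3$ parameters.
\end{abstract}

\maketitle

\section{Introduction}

The cross-ratio of four points is the basic invariant of the projective line. The cross-ratios of $n\ge 5$ independent variables $x_1,\dots,x_n$ generate a field $K_n$ of transcendence degree $n-3$ over the ground field $k$. It is the function field of the moduli space $M_{0,n}$, and the symmetric group $\Sym_n$ acts on it faithfully. The quotient $M_{0,n}/\Sym_n$ is the moduli space of binary forms of degree $n$. Its double cover $M_{0,n}/\Alt_n$ corresponds to the square root of the discriminant.

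The question whether $M_{0,n}/G$ is rational for a given subgroup $G\subset\Sym_n$ is called the \textit{cross-ratio Noether problem} (see \cite{Tsunogai}). For $G=\Sym_n$ and $k=\CC$ the answer is positive by the work of Katsylo and Bogomolov \cite{Katsylo}, \cite{BK}. For $n=5$ and $k=\QQ$ the transitive subgroups were treated in \cite{HT}. As far as we know, the problem for $G=\Alt_n$ was open for every $n\ge 6$, even over $\CC$. The original problem of Noether for $\Alt_n$, long known only for $n\le 5$ (see \cite{Maeda}), has been solved very recently.

\begin{theorem}[Scavia--Tschinkel--Zhang \cite{STZ}]
\label{thm:STZ}
The variety $\Aff^n/\Alt_n$ is rational for every $n$ and over every field.
\end{theorem}

For odd $n$ this says that $M_{0,n}/\Alt_n\times\PP^3$ is rational. Stably rational varieties need not be rational \cite{BCSS}, so the three extra variables have to be removed by a separate argument. In Section~\ref{sect:PV} we remove two of them, by restricting the coordinates of \cite{STZ} to a suitable hypersurface. Let $V_n$ be the quotient of the permutation representation $k^n$ by the line spanned by $(1,\dots,1)$.

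\begin{theorem}
\label{thm:PV}
Let $\operatorname{char}k\neq 2$ and $n\ge 4$. Then $\PP(V_n)/\Alt_n$ and $\PP(V_n)/\Sym_n$ are rational over $k$.
\end{theorem}

The last variable is removed in a different way. In Section~\ref{sect:pencils} we study Mestre's pencils of binary forms \cite{Mestre}, which Plans \cite{Plans} used to compare Noether's problems for $\Alt_n$ and $\Alt_{n-1}$. They allow us to present $M_{0,n}/\Alt_n$ and $\PP(V_{n-1})/\Alt_{n-1}$ as conic bundles over one and the same base, related by a map of degree $n$. If $n$ is odd, such conic bundles must be birational. Thus, in Section~\ref{sect:proof}, we obtain our main result.

\begin{theorem}
\label{thm:main}
Let $\operatorname{char}k\neq 2$ and let $n\ge 5$ be odd. Then $M_{0,n}/\Alt_n$ and $M_{0,n}/\Sym_n$ are rational over $k$.
\end{theorem}

One reason to care about the number of variables comes from Galois theory. A \textit{generic polynomial} for $G$ over $k$ is a polynomial over $k(t_1,\dots,t_d)$ with Galois group $G$ such that every Galois extension with group $G$ of a field containing $k$ is the splitting field of a specialization of it. The least possible number $d$ of parameters is called the \textit{generic dimension} of $G$. It is bounded from below by the essential dimension \cite[Ch.~8]{JLY}. For $\Alt_n$ and $\Sym_n$ the best general upper bound for the essential dimension that we know of is $n-3$ \cite{BR}. For odd $n$ the generic dimension satisfies the same bound.

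\begin{corollary}
\label{cor:generic}
Let $k$ be an infinite field with $\operatorname{char}k\ne2$ and let $n\ge5$. Then $\Alt_n$ and $\Sym_n$ have generic polynomials over $k$ with $n-3$ parameters if $n$ is odd, and with $n-2$ parameters if $n$ is even. In characteristic zero the generic dimension of $\Alt_7$ and of $\Sym_7$ equals $4$.
\end{corollary}

We do not settle the cross-ratio problem for $\Alt_n$ with even $n\ge 6$ (see Remark~\ref{rem:even}).

\section{Preliminaries}

\begin{notation}
From now on $\operatorname{char}k\neq2$. Quotients are considered up to birational equivalence over $k$. We use the following notation.
\begin{itemize}
\item $k^s$ is a separable closure of $k$;
\item $\Sym_{n-1}\subset\Sym_n$ and $\Alt_{n-1}\subset\Alt_n$ are the stabilizers of $n$;
\item $I$ is the identity matrix, $e=(1,\dots,1)^{\T}$, and $J=ee^{\T}$;
\item for distinct $x_1,\dots,x_n$, we denote by $L$ the skew-symmetric matrix with entries $L_{ij}=1/(x_i-x_j)$, $i\ne j$;
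\item a \textit{conic} over a field $F$ is a smooth projective curve that becomes isomorphic to $\PP^1$ over an extension of $F$.
\end{itemize}
\end{notation}

\subsection{Conics}
The next two lemmas are standard. The first one does not require the action to be free.

\begin{lemma}
\label{lem:fixed}
Let $\Gamma$ be a group of automorphisms of a rational function field $H(t)$ that maps $H$ to itself. Put $F:=H^\Gamma$ and $F':=H(t)^\Gamma$, and assume that $F'$ is finitely generated over $F$. Then either $F'=F$, or $F'$ is the function field of a conic over $F$.
\end{lemma}

\begin{proof}
Let $\sum h_if_i=0$ be a minimal linear relation over $H$ between elements $f_i\in F'$, with $h_1=1$. Applying $\gamma\in\Gamma$ and subtracting, we get a shorter relation. Hence all the $h_i$ lie in $F$. Thus $F'$ and $H$ are linearly disjoint over $F$. In characteristic $p$ the same argument, in the perfect closure of $H$, shows that $F^{1/p}$ and $H$ are linearly disjoint over $F$. So the extension $H/F$ is separable.

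If $HF'=H$, then $F'=F$. Otherwise $HF'=H(u)$ for some transcendental $u$, by L\"uroth's theorem. Then $F'$ is the function field of a regular projective curve $C$ over $F$. The curve $C_H$ is integral by linear disjointness and regular by separability. Therefore $C_H\simeq\PP^1_H$.
\end{proof}

\begin{lemma}
\label{lem:odd}
If there is a morphism $f:C_2\to C_1$ of odd degree between conics over $F$, then $C_1\simeq C_2$.
\end{lemma}

\begin{proof}
A conic $C$ is determined by its class $[C]\in\Br(F)$, and $2[C]=0$. This class is the image of $1$ under the boundary map $\ZZ=\Pic(C_{F^s})^{\Gal(F^s/F)}\to\Br(F)$. The boundary map commutes with $f^*$, so $[C_1]=\deg(f)\,[C_2]=[C_2]$.
\end{proof}

\section{The quotient $\PP(V_n)/\Alt_n$}
\label{sect:PV}

In this section $n\ge4$ is arbitrary and $m:=\lfloor n/2\rfloor$.

\subsection{Calogero--Moser coordinates}
The construction in this subsection and Proposition~\ref{prop:STZ} are due to \cite{STZ}. We include the arguments, because we need to know where the birational map in question is an isomorphism.

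Let $x_1,\dots,x_n$ be distinct and non-zero. Put $D:=\diag(x_1,\dots,x_n)$ and $M:=LD$. From $DL-LD=J-I$ and $L^{\T}=-L$ we get
\begin{equation}
\label{eq:CM}
M+M^{\T}=I-J,\qquad DM-(M-I)D=JD,\qquad M^{\T}D=-DM.
\end{equation}
By the last identity $M$ is conjugate to $-M$. Hence
\begin{equation}
\label{eq:g}
g(z):=\det(zI-M)=z^n+c_1z^{n-2}+\dots+c_mz^{n-2m}.
\end{equation}
The same identity shows that $DM^i$ is skew-symmetric for odd $i$, so $e^{\T}DM^ie=0$ for such $i$. Put
\[
b_j:=e^{\T}DM^{2j}e,\qquad 0\le j<n-m.
\]
The $c_i$ and the $b_j$ are symmetric functions of $x_1,\dots,x_n$, homogeneous of degree $0$ and $1$, respectively.

The matrix $S:=M-M^{\T}=2M+J-I$ is skew-symmetric. Let $\pi$ be the Pfaffian of $S$ if $n$ is even, and of
$\left(\begin{smallmatrix}S&e\\-e^{\T}&0\end{smallmatrix}\right)$ if $n$ is odd. Then $\pi$ is homogeneous of degree $0$, and a permutation of the $x_i$ multiplies $\pi$ by its sign. We have $\det(J-S)=\det(-S)+e^{\T}\adj(-S)e$. For even $n$ the second summand vanishes and for odd $n$ the first one does. In both cases the remaining summand is $\pi^2$. Therefore,
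\begin{equation}
\label{eq:pi}
\pi^2=\det(I-2M)=1+4c_1+4^2c_2+\dots+4^mc_m.
\end{equation}

Let $U$ be the variety of monic polynomials of degree $n$ with distinct non-zero roots. The functions $c_i$, $b_j$ define a morphism $\Phi:U\to\Aff^n$. Let $U'\subset\Aff^n$ be the open set of points $(c,b)$ for which the polynomials $g(z)$ and $g(z-1)$ given by \eqref{eq:g} are coprime.

Let $(c,b)$ be a point of $U'$ over a field $K$. Let $Z$ be the multiplication by $z$ on $K[z]/(g)$. Let $\phi$ be the linear form on this space whose values on the basis $1,z,\dots,z^{n-1}$ are $\phi(z^{2j})=b_j$ and $\phi(z^{2j+1})=0$. Denote by $1\otimes\phi$ the endomorphism $f\mapsto\phi(f)\cdot1$. The equation
\begin{equation}
\label{eq:Sylvester}
BZ-(Z-I)B=1\otimes\phi
\end{equation}
has a unique solution $B$. Indeed, the left-hand side is a linear operator in $B$ with eigenvalues $1+\lambda'-\lambda$, where $\lambda,\lambda'$ are roots of $g$, and these are non-zero. By Cramer's rule $B$ is regular on $U'$. So the characteristic polynomial of $B$ defines a morphism $\Psi$ from $U'$ to the space of monic polynomials of degree $n$.

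\begin{proposition}[cf. {\cite[Proposition~3]{STZ}}]
\label{prop:STZ}
The open sets $U_1:=\Phi^{-1}(U')$ and $U_2:=\Psi^{-1}(U)$ are non-empty, and $\Phi$, $\Psi$ are mutually inverse isomorphisms between them.
\end{proposition}

\begin{proof}
Put $x_i=s^i$. At $s=0$ the matrix $M$ becomes strictly triangular and $g$ becomes $z^n$. Hence $U_1\neq\varnothing$.

Take a geometric point of $U_1$. We claim that $e$ is a cyclic vector for $M$. If not, the orthogonal complement of the span of the vectors $M^ie$ contains an eigenvector $w$ of $M^{\T}$, say $M^{\T}w=\lambda w$. Since $Jw=0$, the first identity in \eqref{eq:CM} gives $Mw=(1-\lambda)w$. As $g(-z)=\pm g(z)$, we obtain $g(\lambda)=g(\lambda-1)=0$, a contradiction.

Thus $f\mapsto f(M)e$ is an isomorphism. It transforms $Z$ into $M$ and $1\otimes\phi$ into $JD$. By \eqref{eq:CM} and uniqueness, it transforms $B$ into $D$. Therefore $\Psi\circ\Phi$ is the identity on $U_1$. Since $U$ and $U'$ are irreducible of the same dimension, $\Phi$ and $\Psi$ are mutually inverse birational maps. Then $\Phi\circ\Psi$ is the identity on the whole of $U_2$.
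\end{proof}

\subsection{A section for translations}
By \eqref{eq:CM} we have $b_1=\tr(JDM^2)=\tr(DM^2)$. In the variables $y_i:=1/x_i$ this reads
\[
b_1=-\sum_{i<j}\frac{x_ix_j(x_i+x_j)}{(x_i-x_j)^2}=-\sum_{i<j}\frac{y_i+y_j}{(y_i-y_j)^2}.
\]
Hence
\begin{equation}
\label{eq:translation}
b_1(y+te)=b_1(y)-2t\,\sigma(y),\qquad\text{where}\quad
\sigma:=\sum_{i<j}\frac1{(y_i-y_j)^2}=\sum_{i<j}\frac{x_i^2x_j^2}{(x_i-x_j)^2}.
\end{equation}
So the equation $b_1=0$ picks out one point on a general line $\{y+te\}$. It remains to check that $\Phi$ does not contract the hypersurface formed by these points.

\begin{lemma}
\label{lem:point}
There is a point of $U_1$, over an extension of $k$, at which $b_1=0$ and $\sigma\neq0$.
\end{lemma}

\begin{proof}
Let $\zeta_1,\dots,\zeta_m$ be independent variables and let $\Omega$ be an algebraic closure of $k(\zeta_1,\dots,\zeta_m)$. Choose distinct non-zero elements $\beta_1,\dots,\beta_m\in\Omega$ such that
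\begin{equation}
\label{eq:beta}
\sum\zeta_i^2\beta_i=0,\qquad\sum\zeta_i^2\beta_i^2\neq0.
\end{equation}
This is possible because $m\ge2$. Indeed, the form $\sum\zeta_i^2\beta_i$ is not proportional to any of the forms $\beta_i$, $\beta_i-\beta_j$, and the vector $(\zeta_2^2,-\zeta_1^2,0,\dots,0)$ satisfies \eqref{eq:beta}. If $n$ is odd, choose one more non-zero element $\beta_0\in\Omega$ different from the others.

We work over $K:=\Omega((\varepsilon))$. Let $g$ be the monic polynomial whose roots are $\pm\zeta_i/\varepsilon$, together with $0$ if $n$ is odd. No two roots differ by $1$. Give the roots $\lambda=\pm\zeta_i/\varepsilon$ the weight $\beta(\lambda):=\beta_i$ and the root $0$ the weight $\beta_0$. The linear form
\[
\phi(f):=\sum_{g(\lambda)=0}\beta(\lambda)f(\lambda)
\]
vanishes on odd powers of $z$, and $\phi(z^2)=0$ by \eqref{eq:beta}. Thus $g$ and $\phi$ define a point $(c,b)\in U'(K)$ with $b_1=0$.

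In the basis of primitive idempotents of $K[z]/(g)$ the solution of \eqref{eq:Sylvester} is
\[
B_{\lambda,\lambda'}=\frac{\beta(\lambda')}{1+\lambda'-\lambda}.
\]
Its diagonal entries are the weights and all other entries are divisible by $\varepsilon$. For $\lambda=\pm\zeta_i/\varepsilon$ we have $B_{\lambda,-\lambda}=\mp\varepsilon\beta_i/(2\zeta_i)+O(\varepsilon^2)$. Consider the matrix $(\beta_i+\varepsilon w)I-B$, where $w$ is a variable. Its two rows indexed by $\pm\zeta_i/\varepsilon$ are divisible by $\varepsilon$. After dividing them by $\varepsilon$, the matrix becomes block triangular modulo $\varepsilon$. Hence
\[
\det\bigl((\beta_i+\varepsilon w)I-B\bigr)=a_i\varepsilon^2\Bigl(w^2+\frac{\beta_i^2}{4\zeta_i^2}\Bigr)+O(\varepsilon^3),\qquad a_i\in\Omega^*.
\]
By Hensel's lemma the eigenvalues of $B$ are
\[
\beta_i\pm\varepsilon\,\frac{\sqrt{-1}\,\beta_i}{2\zeta_i}+O(\varepsilon^2),\qquad i=1,\dots,m,
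\]
together with $\beta_0+O(\varepsilon)$ if $n$ is odd. They are distinct and non-zero, so $(c,b)\in U_2$. By Proposition~\ref{prop:STZ} the point $\Psi(c,b)$ lies in $U_1$ and $b_1$ vanishes there. Only the $m$ pairs of close eigenvalues contribute to the pole of $\sigma$, and
\[
\sigma=-\varepsilon^{-2}\sum_{i=1}^m\zeta_i^2\beta_i^2+O(\varepsilon^{-1})\neq0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:PV}]
Let $\Sigma$ be the subscheme of points $y\in\Aff^n$ with distinct coordinates such that $b_1(y)=0$ and $\sigma(y)\ne0$. By \eqref{eq:translation} the projection $\Aff^n\to V_n$ maps $\Sigma$ isomorphically onto an open subset. This map commutes with permutations and with homotheties. In particular, $\Sigma$ is integral and $k(\Sigma)=k(V_n)$.

The subscheme $\{b_1=0,\ \sigma\ne0\}\subset U_1$ is the quotient of an open subset of $\Sigma$ by the free action of $\Sym_n$. By Lemma~\ref{lem:point} it is not empty, and by Proposition~\ref{prop:STZ} it is isomorphic to an open subset of the hyperplane $\{b_1=0\}\subset\Aff^n$. Therefore $k(\Sigma)^{\Sym_n}$ is generated by the algebraically independent functions $c_1,\dots,c_m$ and $b_j$, $j\neq1$. Passing to functions of degree $0$, we obtain
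\[
k(\PP(V_n))^{\Sym_n}=k\bigl(c_1,\dots,c_m,\ b_j/b_0\ (2\le j<n-m)\bigr).
\]
By \eqref{eq:pi} the function $\pi$ is non-zero on $\Sigma$, so it generates the field of $\Alt_n$-invariants over this field. Moreover, \eqref{eq:pi} expresses $c_1$ through $\pi,c_2,\dots,c_m$. Thus
\[
k(\PP(V_n))^{\Alt_n}=k\bigl(\pi,c_2,\dots,c_m,\ b_j/b_0\ (2\le j<n-m)\bigr).
\]
In both cases the number of generators is $n-2=\dim\PP(V_n)$.
\end{proof}

\section{Pencils of binary forms}
\label{sect:pencils}

From now on $n\ge5$ is odd. We identify binary forms of degree $n$ with polynomials in $X$ of degree at most $n$.

\subsection{Mestre pencils}
Let $\Lambda=\langle P,Q\rangle$ be a base point free pencil of such forms. We call it a \textit{Mestre pencil} if the Wronskian $P'Q-PQ'$ is a non-zero square over an algebraic closure of the field of definition. Equivalently, the morphism $\PP^1\to\PP^1$ given by $\Lambda$ is separable and its ramification divisor (the different) is divisible by $2$. So this property is preserved by $\PGL_2$.

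\begin{lemma}[cf. \cite{Mestre}]
\label{lem:Mestre}
Let $x_1,\dots,x_n$ be algebraically independent over $k$. Then over any field containing $k(x_1,\dots,x_n)$ the polynomial $P=\prod(X-x_i)$ belongs to exactly one Mestre pencil.
\end{lemma}

\begin{proof}
The Pfaffian of every principal submatrix of $L$ of even size is non-zero. This follows by induction, since its residue along $x_i=x_j$ is, up to sign, a smaller Pfaffian of the same kind. As $n$ is odd, $\ker L$ is one-dimensional. It is spanned by the vector of signed Pfaffians of size $n-1$, all of whose coordinates are non-zero.

A base point free pencil containing $P$ has the form $\langle P,Q\rangle$ with $Q/P=\sum\nu_i/(X-x_i)$, where all the $\nu_i$ are non-zero. Then
\[
\frac{P'Q-PQ'}{P^2}=\sum_i\frac{\nu_i}{(X-x_i)^2}.
\]
A square root $R$ of the Wronskian has degree less than $n$, so $R/P=\sum\mu_i/(X-x_i)$ for some vector $\mu$. For any $\mu$ we have
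\[
\Bigl(\sum_i\frac{\mu_i}{X-x_i}\Bigr)^2=\sum_i\frac{\mu_i^2}{(X-x_i)^2}+2\sum_i\frac{\mu_i\,(L\mu)_i}{X-x_i}.
\]
Hence $\langle P,Q\rangle$ is a Mestre pencil if and only if $\nu_i=\mu_i^2$ for some non-zero $\mu\in\ker L$ over the algebraic closure. This determines $Q$ up to a scalar.
\end{proof}

\begin{notation}
Put $E:=k^s(x_1,\dots,x_n)$. Let $\Gamma$ be the group of automorphisms of $E$ generated by $\PGL_2(k^s)$, acting on all the $x_i$ by the same fractional linear transformation, and by $\Gal(k^s/k)$. Then $\Gamma$ commutes with $\Sym_n$ and $E^\Gamma=K_n$.
\end{notation}

\begin{proposition}
\label{prop:fields}
Let $(G,G')$ be either $(\Sym_n,\Sym_{n-1})$ or $(\Alt_n,\Alt_{n-1})$. Then there exist a $\Gamma$-stable subfield $H\subset E^G$ and an element $t$, transcendental over $H$, such that
\[
E^G=H(t),\qquad E^{G'}=H(x_n).
\]
\end{proposition}

\begin{proof}
Let $\Lambda$ be the Mestre pencil containing $P=\prod(X-x_i)$. Let $Q_0\in\Lambda$ be the monic polynomial of degree $d<n$, and let $P_0\in\Lambda$ be the monic polynomial of degree $n$ in which $X^d$ has coefficient $0$. Let $H_0$ be the field generated over $k^s$ by the coefficients of $P_0$ and $Q_0$, that is, by the ratios of the Pl\"ucker coordinates of $\Lambda$. By uniqueness $\Lambda$ is invariant under permutations of the $x_i$, so $H_0\subset E^{\Sym_n}$. Writing $P=P_0+tQ_0$, we get $E^{\Sym_n}=H_0(t)$.

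The field $H_0$ is $\Gamma$-stable. Indeed, $\Gal(k^s/k)$ fixes $P$ and hence fixes $\Lambda$. The automorphism $x_i\mapsto\gamma(x_i)$, where $\gamma\in\PGL_2(k^s)$, takes $\Lambda$ to the Mestre pencil containing $\prod(X-\gamma(x_i))$. By uniqueness this is the image of $\Lambda$ under the action of $\gamma$ on binary forms. Its Pl\"ucker coordinates are $k^s$-linear combinations of those of $\Lambda$.

Next we show that $t$ is transcendental over $H_0$. Let $\tau$ be a new variable. The $n$ non-leading coefficients of $P+\tau Q_0$ are algebraically independent over $k^s$, since they specialize to those of $P$. So there is a $k^s$-embedding $\iota:E^{\Sym_n}\to E(\tau)$ taking $P$ to $P+\tau Q_0$. Both $\iota(\Lambda)$ and $\Lambda$ are Mestre pencils containing this polynomial. By Lemma~\ref{lem:Mestre} they coincide. Hence $\iota$ is the identity on $H_0$, while $\iota(t)=t+\tau$ is transcendental over $H_0$. Therefore $t$ is transcendental over $H_0$, and for $G=\Sym_n$ we take $H:=H_0$.

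Now let $G=\Alt_n$. Since $\operatorname{char}k\neq2$, we can write
\[
P'Q_0-PQ_0'=P_0'Q_0-P_0Q_0'=\omega R_0^2,\qquad\omega\in H_0^*,\quad R_0\in H_0[X]\ \text{monic}.
\]
Substitute $X=x_i$ and multiply over all $i$:
\[
\prod P'(x_i)\cdot\prod Q_0(x_i)=\omega^n\rho^2,\qquad\text{where}\quad\rho:=\prod R_0(x_i)\in H_0(t).
\]
Up to sign, the first factor is $v^2$, where $v:=\prod_{i<j}(x_i-x_j)$. Up to sign, the second one is the product of the values of $P$ at the roots of $Q_0$. These values are non-zero and coincide with those of $P_0$, so the second factor lies in $H_0^*$. Thus $(v/\rho)^2\in H_0$. Put $H:=H_0(v/\rho)$. Then $E^{\Alt_n}=E^{\Sym_n}(v)=H(t)$. The field $H$ is the algebraic closure of $H_0$ in $E^{\Alt_n}$, hence it is $\Gamma$-stable.

In both cases $E^{G'}=E^G(x_n)=H(x_n)$, because $t=-P_0(x_n)/Q_0(x_n)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sect:proof}

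\begin{proposition}
\label{prop:birational}
Let $n\ge5$ be odd and let $(G,G')$ be as in Proposition~\ref{prop:fields}. Then $M_{0,n}/G$ is birational over $k$ to $\PP(V_{n-1})/G'$.
\end{proposition}

\begin{proof}
Take $\Gamma$-invariants in the tower $H\subset H(t)\subset H(x_n)$ of Proposition~\ref{prop:fields}. We obtain
\[
k\subset F:=H^\Gamma\subset K_n^{G}\subset K_n^{G'}.
\]
Since $\Sym_n$ acts on $K_n$ faithfully, the last extension has degree $n$. In particular, $K_n^{G'}\neq F$. By Lemma~\ref{lem:fixed} the field $K_n^{G'}$ is the function field of a conic $C_2$ over $F$. Then $K_n^G$ is also transcendental over $F$, so it is the function field of a conic $C_1$ by the same lemma. The inclusion of fields gives a morphism $C_2\to C_1$ of odd degree $n$. By Lemma~\ref{lem:odd} the conics are isomorphic. Hence $K_n^G\simeq K_n^{G'}$ over $F$, and so over $k$.

Finally, send the $n$-th marked point to infinity. The other $n-1$ points are then defined up to an affine transformation of the line. This gives an $\Sym_{n-1}$-equivariant open embedding $M_{0,n}\hookrightarrow\PP(V_{n-1})$. Thus $K_n^{G'}=k(\PP(V_{n-1}))^{G'}$.
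\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $n-1\ge4$, the variety $\PP(V_{n-1})/G'$ is rational by Theorem~\ref{thm:PV}. Now apply Proposition~\ref{prop:birational}.
\end{proof}

\begin{remark}
\label{rem:even}
For even $n$ the matrix $L$ is invertible for general $x_1,\dots,x_n$, so a general form of degree $n$ lies in no Mestre pencil. In this case Theorem~\ref{thm:PV} only shows that the total space of the conic bundle $M_{0,n+1}/\Alt_n\to M_{0,n}/\Alt_n$ is rational.
\end{remark}

\subsection{Application: generic polynomials}
We use the following theorem of Kemper and Mattig \cite{KM}. Let $k$ be infinite, let $W$ be a faithful representation of a finite group $G$, and let $k\subset N\subset k(W)$ be a $G$-stable field on which $G$ acts faithfully. If $N^G$ is purely transcendental over $k$ of transcendence degree $d$, then $G$ has a generic polynomial over $k$ with $d$ parameters.

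\begin{proof}[Proof of Corollary~\ref{cor:generic}]
Let $W=k^n$. For odd $n$ take $N=K_n$ and apply Theorem~\ref{thm:main}. For even $n$ take $N=k(\PP(V_n))$ and apply Theorem~\ref{thm:PV}. In characteristic zero the groups $\Alt_7$ and $\Sym_7$ have essential dimension $4$ \cite{Duncan}, so for them fewer than four parameters do not suffice.
\end{proof}

\end{document}
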